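\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ecr}{E_{\mathrm{cr}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Pair production beyond the Schwinger formula for arbitrary pulse shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider electron-positron pair production by a homogeneous electric pulse of fixed direction and arbitrary continuous, integrable profile, in the weak-field limit at fixed Keldysh parameter. We prove that the exponent of the pair density given by the non-Markovian kinetic equation is always strictly smaller than the Schwinger exponent of the peak field, by a margin that depends only on the Keldysh parameter. Along a sequence of field strengths tending to zero, the instantaneous approximation thus falls short by an exponentially large factor. We assume no analyticity, symmetry or turning point structure. The proof combines inverse scattering with the observation that the tunneling action divided by the squared transverse energy is a superharmonic function in five dimensions.
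\end{abstract}

\maketitle

\section{Introduction}

A static electric field $E_0$ creates electron-positron pairs at a rate proportional to $\exp(-\pi\Ecr/E_0)$, where $\Ecr=m^2/e$ \cite{Schwinger}. For a time-dependent field, the simplest estimate inserts the instantaneous field strength into this rate. Hebenstreit, Alkofer and Gies \cite{HAG} tested this estimate against the quantum kinetic equation for the Sauter pulse. At $E_0=0.1\Ecr$ and Keldysh parameter $\gamma\simeq1$ they found about $420$ times more pairs than it predicts. They suggested that the effect persists for weaker and longer pulses, where numerical work is difficult.

The rule that time dependence enhances pair production has considerable support. It follows for specific profiles from WKB, imaginary time and worldline instanton calculations \cite{BI,Popov,DS,DWGS}. These methods also give a general formula for the exponent once the dominant complex turning point is known. Which point dominates, however, depends delicately on the pulse shape and the momentum \cite{assisted,Stokes}, and rigorous adiabatic asymptotics requires hypotheses on analyticity and on Stokes lines \cite{JKP}. Numerical comparisons confirm the enhancement for Sauter pulses and for weak oscillating fields. They also show that Pauli blocking can reverse it in strong oscillating fields \cite{Sev}. To our knowledge, the rule has not been proved for general pulses.

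In this paper we prove it, at the level of the weak-field exponent, for all pulses of fixed direction, including those with sign changes and many peaks. We also obtain bounds on the enhancement that are independent of the pulse shape.

\section{Particle Creation in Electric Background Fields}

We take a spatially homogeneous field along the $\hat z$ direction,
\begin{equation}
E(t)=-\dot A(t)=E_0\,\varphi(t/\tau).
\end{equation}
The profile $\varphi$ is real, continuous and integrable, tends to zero at $\pm\infty$, and has $\max|\varphi|=1$. Nothing else is assumed. Collisions and backreaction are neglected. From now on times are measured in units of $\tau$ and momenta in units of $eE_0\tau$. We put
\begin{equation}
\gamma=\frac{m}{eE_0\tau},\qquad \lambda=eE_0\tau^2=\frac{\Ecr}{\gamma^2E_0}.
\end{equation}
Let $a(t)$ be a primitive of $\varphi$, with limits $a_\pm$, supremum $a_{\max}$ and infimum $a_{\min}$. Since $\tau$ is ambiguous for a general shape, we also use the intrinsic Keldysh parameter
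\begin{equation}
\gamma_*=\frac{2\gamma}{a_{\max}-a_{\min}}=\frac{2m}{e\,(\sup A-\inf A)} .
\end{equation}
For the Sauter pulse $\varphi=\cosh^{-2}t$ one has $\gamma_*=\gamma$.

\subsection{Quantum kinetic equation}

A mode is labeled by $\kappa=k+i\mu$, where $a(t)-k$ is its longitudinal kinetic momentum and $\mu$ its transverse energy. Physical modes have $\mu\ge\gamma$, but we shall use all $\mu>0$. The total energy obeys
\begin{equation}
\omega^2=(a-k)^2+\mu^2=(a-\kappa)(a-\bar\kappa),
\end{equation}
and its asymptotic values are denoted by $\omega_\pm$. The non-Markovian kinetic equation \cite{QKE,HAG} is equivalent to
\begin{equation}
\dot f=\frac{\mu\varphi}{2\omega^2}\,v,\qquad \dot u=2\lambda\omega v,\qquad
\dot v=\frac{\mu\varphi}{\omega^2}(1-2f)-2\lambda\omega u ,
\label{qke}
\end{equation}
with $f=u=v=0$ at $t=-\infty$. Writing $f(\kappa,\lambda)$ for the final value of $f$, the pair density is
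\begin{equation}
n=\frac{m^3}{2\pi^2\gamma^3}\int_{-\infty}^\infty dk\int_\gamma^\infty\mu\,d\mu\,f(\kappa,\lambda).
\label{n}
\end{equation}

Equation (\ref{qke}) is a scattering problem in disguise \cite{Dumlu}. Define $\theta\in(0,\pi)$, $\zeta$ and $q$ by $\cos\theta=(a-k)/\omega$, $\zeta=\int_0^t\omega\,dt$ and $q=\frac12\,d\theta/d\zeta$. Then
\begin{equation}
dt=\frac{\sin\theta}{\mu}\,d\zeta,\qquad a=k+\mu\cot\theta,\qquad \varphi=-\frac{2\mu^2q}{\sin^3\theta}.
\label{dict}
\end{equation}
The function $q(\zeta)$ is real, bounded, continuous and integrable. Consider the Zakharov--Shabat system
\begin{equation}
\frac{dy_1}{d\zeta}=-i\lambda y_1+qy_2,\qquad \frac{dy_2}{d\zeta}=i\lambda y_2-qy_1 .
\label{ZS}
\end{equation}
Let $y^-$ be the solution that behaves as $(e^{-i\lambda\zeta},0)$ at $-\infty$. It behaves as $(\alpha e^{-i\lambda\zeta},\beta e^{i\lambda\zeta})$ at $+\infty$. Differentiation shows that $f=|y^-_2|^2$ and $v-iu=2y^-_1\overline{y^-_2}$ solve Eq.~(\ref{qke}). Hence $f(\kappa,\lambda)=|\beta(\lambda)|^2\le1$, and $|\beta|$ is even in $\lambda$. The potential $q$ does not depend on $\lambda$, so at fixed $\gamma$ the inverse field strength acts as a spectral parameter.

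\subsection{Instantaneous approximation}

Integrating the constant-field rate over time gives
\begin{equation}
n^{\mathrm S}=\frac{e^2E_0^2\tau}{4\pi^3}\int dt\,\varphi^2\,e^{-\pi\Ecr/(E_0|\varphi|)}
\le\frac{e^2E_0^2\tau}{4\pi^3}\,\|\varphi\|_1\,e^{-\pi\Ecr/E_0}.
\label{nS}
\end{equation}
In this approximation, a mode with $k=a(t_0)$ is created at time $t_0$ with probability $\exp[-\lambda\pi\mu^2/|\varphi(t_0)|]$.

\subsection{Weak-field exponents}

We let $E_0\to0$ with $\varphi$ and $\gamma$ fixed, and define
\begin{equation}
g=\liminf_{E_0\to0}\Big[-\frac{E_0}{\pi\Ecr}\ln\frac{n}{m^3}\Big],\qquad
S(\kappa)=\sup\Big\{s:\int_0^\infty e^{s\lambda}f(\kappa,\lambda)\,d\lambda<\infty\Big\}\ge0 .
\end{equation}
The Schwinger exponent of the peak field corresponds to $g=1$. If $s<\pi\gamma^2g$, then $e^{s\lambda}n$ is integrable at large $\lambda$. Fubini's theorem and Eq.~(\ref{n}) then give $S\ge s$ for almost every physical mode. Therefore
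\begin{equation}
g\le g_*:=\frac1{\pi\gamma^2}\operatorname*{ess\,inf}_{\mu>\gamma}S(\kappa).
\label{gstar}
\end{equation}

\section{Analytical Results}

Let $j=3.8317\ldots$ be the first positive zero of the Bessel function $J_1$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every profile and every $\gamma>0$,}
\begin{equation}
g\le g_*\le\Big(1+\frac{e^{-j/\gamma_*}}{55}\Big)^{-1}<1 .
\label{main}
\end{equation}
\emph{Consequently,}
\begin{equation}
\limsup_{E_0\to0}\frac{E_0}{\pi\Ecr}\ln\frac{n}{n^{\mathrm S}}\ge\frac1{1+55\,e^{j/\gamma_*}}>0 .
\label{ratio}
\end{equation}
\emph{Moreover, as $\gamma_*\to\infty$, uniformly in the profile,}
\begin{equation}
g\le g_*\le\Big(\frac4\pi+o(1)\Big)\frac{\ln\gamma_*}{\gamma_*}.
\label{large}
\end{equation}

The right-hand side of Eq.~(\ref{large}) is the leading term of the semiclassical exponent of a monochromatic field \cite{BI,Popov}. To this order, no pulse is less efficient than a monochromatic one. The bound $g\le1$ also has a local form.

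\medskip\noindent\textbf{Theorem 2.} \emph{Let $P_\mu(k)$ be the probability density with Fourier transform $\mu\xi/[2I_1(\mu\xi)]$. For every profile, every time $t_0$ and every $\mu>0$,}
\begin{equation}
\int dk\,P_\mu\big(k-a(t_0)\big)\,S(k+i\mu)\le\frac{\pi\mu^2}{|\varphi(t_0)|}.
\label{local}
\end{equation}

The instantaneous exponent thus always dominates a universal momentum average of the true exponents.

The proof has three parts. We first show that exponential decay of $f$ forces the pulse to be analytic in a definite complex domain. We then show that the width of this domain defines a superharmonic function. Both theorems follow from potential theory in a cylinder.

\subsection{From exponential decay to complex time}

\noindent\textbf{Proposition 1.} \emph{Let $d>0$ and $\int_0^\infty|\beta|^2e^{4d\lambda}d\lambda<\infty$. Then $q$ and $e^{i\theta/2}$ extend meromorphically to $|\im\zeta|<d$. Each pole of $q$ is simple and is a zero or pole of $e^{i\theta/2}$. In each narrower strip, $q\to0$ and $\theta$ tends to its real limits uniformly as $\re\zeta\to\pm\infty$.}

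\medskip
Continuation of a potential through the Marchenko equation is familiar from the theory of the Korteweg--de Vries equation \cite{Rybkin}. Our way of avoiding the zeros of $\alpha$ is in the spirit of Ref.~\cite{Zhou}.

\medskip\noindent\emph{Proof.} We write $x$ for $\zeta$. Let $\mathcal W$ be the algebra of functions $\mathrm{const}+\int_0^\infty h(s)e^{i\lambda s}ds$ with $h\in L^1$. The following facts are standard consequences of the Volterra equations for Eq.~(\ref{ZS}) \cite{IST}. The right Jost solution has the form
\begin{equation}
y=e^{i\lambda x}M=(0,1)e^{i\lambda x}+\int_x^\infty K(x,s)e^{i\lambda s}ds,\qquad K_1(x,x)=-\tfrac12q(x),
\label{jost}
\end{equation}
with $K(x,\cdot)$ bounded, continuous and integrable. The function $\alpha$ and the components of $M$ and $M^-=e^{i\lambda x}y^-$ belong to $\mathcal W$, and $\alpha(\infty)=1$. For real $\lambda$, the solution $\tilde y=(y_2(x,-\lambda),-y_1(x,-\lambda))$ satisfies $\det(\tilde y,y)=1$ and $y^-=\alpha\tilde y+\beta y$.

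\emph{Step 1: a Marchenko equation.} Fix a real $x_0$. The functions $M_1(x_0,\cdot)$ and $M_2(x_0,\cdot)$ have no common zero in the closed upper half-plane including $\infty$, which is the maximal ideal space of $\mathcal W$. Hence there are $N_1,N_2\in\mathcal W$ with $N_1M_2-N_2M_1=1$ at $x_0$. Subtracting a constant multiple of $M(x_0,\cdot)$, we arrange $N(\infty)=(1,0)$.

Let $\eta$ solve Eq.~(\ref{ZS}) with $\eta(x_0)=e^{-i\lambda x_0}N$. For $x\ge x_0$, Volterra iteration shows that $e^{i\lambda x}\eta$ has components in $\mathcal W$ and equals $(1,0)$ at $\lambda=\infty$. Since $\det(\eta,y)=1$, we have $\eta=\tilde y+ry$, where
\[
r=\det(\tilde y,\eta)=\int_{-\infty}^\infty F(s)e^{-i\lambda s}ds,\qquad F\in L^1 .
\]
The function $\eta$ contains no Fourier component $e^{-i\lambda s}$ with $s>x$. For $s>x>x_0$ this gives
\begin{equation}
K_1(x,s)=F(x+s)+\int_x^\infty F(s+s')K_2(x,s')ds',\qquad
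K_2(x,s)=-\int_x^\infty F(s+s')K_1(x,s')ds' .
\label{mar}
\end{equation}

\emph{Step 2: continuation of $F$.} Choose $R$ so that $|\alpha|$ and $|M_2(x_0,\cdot)|$ exceed $\frac12$ for $|\lambda|\ge R$, $\im\lambda\ge0$. On the real part of this region, $\eta-y^-/\alpha=(r-\beta/\alpha)y$ gives
\[
r=\frac\beta\alpha+c\,e^{-2i\lambda x_0},\qquad c=\frac{N_2-M_2^-/\alpha}{M_2}\bigg|_{x_0}.
\]
The function $c$ is bounded and continuous in the region and holomorphic in its interior. We invert the Fourier transform with a convergence factor $(1-i\delta\lambda)^{-2}$, apply Cauchy's theorem to the term with $c$, and let $\delta\to0$. For almost every $s>2x_0$,
\begin{equation}
2\pi F(s)=\int_{|\lambda|>R}\frac\beta\alpha e^{i\lambda s}d\lambda+\int_{-R}^Rre^{i\lambda s}d\lambda-\int_{C}c\,e^{i\lambda(s-2x_0)}d\lambda ,
\end{equation}
where $C$ is the upper semicircle from $-R$ to $R$. The first two terms are holomorphic for $|\im s|<2d$ and square integrable on horizontal lines. The last is entire and is $O(1/\re s)$ as $\re s\to+\infty$ in this strip. So $F$ extends holomorphically to $\re s>2x_0$, $|\im s|<2d$. Uniformly in narrower strips, $F$ and the $L^2$ norms of its tails on horizontal lines tend to zero as $\re s\to+\infty$.

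\emph{Step 3: continuation of $q$.} Take a large real $L$, and let $x_0<\re x<L$, $|\im x|<d$. In Eq.~(\ref{mar}) we replace $[x,\infty)$ by the segment from $x$ to $L$ followed by $[L,\infty)$. After the segment is parametrized linearly, the equation acts on $L^2(0,1)\oplus L^2(L,\infty)$.

The block acting within $L^2(L,\infty)$ is a Hankel operator with integrable kernel. It is compact and independent of $x$, with norm at most $\int_{2L}^\infty|F|$. By Step 2, the other blocks are Hilbert--Schmidt and holomorphic in $x$. All blocks are small for $x$ near $L$. The analytic Fredholm theorem therefore yields a solution meromorphic in $x$, which agrees with $K$ for real $x$ outside a discrete set. Setting $s=x$ in Eq.~(\ref{mar}) continues $q$ meromorphically. Equation (\ref{jost}) does the same for $y$ when $\im\lambda>0$. Since $x_0$ and $L$ are arbitrary, this covers the whole strip.

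With $L=\re x+1$, the operator and the source term tend to zero as $\re x\to+\infty$, so $q\to0$ uniformly in narrower strips. The replacement $q(x)\to-q(-x)$ preserves $|\beta|$ and gives the same result at $-\infty$. Integration along vertical segments gives the limits of $\theta$.

\emph{Step 4: poles.} The meromorphic functions $y_\pm=y_2\pm iy_1$ obey $y_\pm'=\pm iqy_\pm+i\lambda y_\mp$. At a pole of $q$, take the one of lower order, say $y_+$. Then $iq=y_+'/y_+-i\lambda y_-/y_+$ has a simple pole with integer residue. This proves the claims about $e^{i\theta/2}=\mathrm{const}\cdot\exp(i\int q)$. \hfill$\square$

\subsection{Momentum and mass dependence of the exponent}

If $S$ vanishes identically, both theorems are trivial. We assume from now on that it does not. Proposition 1 and Eq.~(\ref{dict}) then show that $a(t)$ is real analytic.

We repeatedly use an elementary covering fact. Suppose a holomorphic map of a horizontal strip or half-strip is real on the real axis and has derivative uniformly close to a constant $c>0$. Then it is univalent, and its image covers a strip or half-strip nearly $c$ times as wide.

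Let $h_\pm$ be the supremum of all $h$ for which $a$ is holomorphic and bounded on some half-strip $\pm\re t>R$, $|\im t|<h$. By Montel's theorem, $a\to a_\pm$ uniformly in narrower half-strips. Proposition 1 and the covering fact, applied to $t(\zeta)$, give
\begin{equation}
h_\pm\,\omega_\pm(\kappa)\ge S(\kappa)/4 ,
\label{ends}
\end{equation}
and in particular $h_\pm>0$.

\medskip\noindent\emph{The Riemann surface of the pulse.} Let $X_0$ be the analytic configuration \cite{Weyl} of the pair $(a,\varphi)$, that is, its complete continuation including poles and algebraic branch points. This is a connected, second countable Riemann surface on which $a$ and $\varphi$ are meromorphic. Any meromorphic continuation of the pair, in any variable, defines a holomorphic map into $X_0$. Let $\Sigma$ be the countable set consisting of the values of $a$ at the zeros of $\varphi$ on $X_0$ and their complex conjugates.

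Remove from $X_0$ the poles of the differentials $dt=da/\varphi$ and $a\,dt$, and their common zeros. A holomorphic map into $X_0$ avoids these points if the two differentials pull back to holomorphic ones without a common zero. Let $X$ be the universal cover of what remains. On $X$ the function $t$ is single valued, so the real axis and the half-strips above are embedded in $X$. The quadratic differential $(\omega\,dt)^2$ is holomorphic on $X$. Its zero set $Z_\kappa$ consists of the turning points, where $a=\kappa$ or $a=\bar\kappa$.

For an open set $\Omega\subset X$ containing the real axis, let $D_\Omega(\kappa)$ be the supremum of all $d$ such that the inverse of $t\mapsto\zeta$ extends to a holomorphic map
\[
\Phi:\{|\im\zeta|<d\}\to\Omega .
\]
Since $\Phi^*(\omega\,dt)^2=d\zeta^2$, this map is locally invertible and avoids $Z_\kappa$. For $\Omega=X$, the quantity $D_\Omega$ is the distance from the real axis to the nearest singularity in the metric $|\omega\,dt|$, a metric also used in Ref.~\cite{JKP}.

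Consider a path that starts on the real axis, ends in $Z_\kappa$ or outside $\Omega$, and does not meet $Z_\kappa$ before its end. Then
\begin{equation}
D_\Omega(\kappa)\le\max_{\text{along the path}}\Big|\im\int\omega\,dt\Big| .
\label{path}
\end{equation}
Otherwise $\zeta$ would remain in the domain of $\Phi$. The composition $\Phi\circ\zeta$ would retrace the path, and the endpoint would lie in $\Omega\setminus Z_\kappa$.

We define $D=\min\{D_X,h_+\omega_+,h_-\omega_-\}$.

\medskip\noindent\textbf{Lemma 1.} \emph{If $\kappa\notin\Sigma$, then $S(\kappa)\le4D(\kappa)$.}

\medskip\noindent\emph{Proof.} By Proposition 1 and Eq.~(\ref{dict}), $a$ and $\varphi$ are meromorphic in $|\im\zeta|<S/4$ and define a map into $X_0$. At a pole of $q$, the function $\sin\theta$ also has a pole and $\cot\theta=\pm i$. There $\varphi=0$ and $a\in\{\kappa,\bar\kappa\}$, which is excluded. So $\theta$ is holomorphic. The pullbacks $dt=\sin\theta\,d\zeta/\mu$ and $(a-k)dt=\cos\theta\,d\zeta$ are then holomorphic without a common zero, and the map lifts to $X$. Together with Eq.~(\ref{ends}) this proves the claim. \hfill$\square$

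\medskip
The central observation is that $\omega$ solves an Euler--Poisson--Darboux equation:
\begin{equation}
\mathcal L\omega=0,\qquad \mathcal L=\partial_k^2+\partial_\mu^2-\mu^{-1}\partial_\mu .
\end{equation}
Such equations for action integrals are familiar from Whitham theory \cite{Tian}. We regard $\mu$ as the length of a vector in $\R^4$. Then
\begin{equation}
\mathcal L(\mu^2U)=\mu^2\big(\partial_k^2+\partial_\mu^2+3\mu^{-1}\partial_\mu\big)U=\mu^2\Delta U ,
\end{equation}
where $\Delta$ is the Laplacian of $\R^5$; this is Weinstein's correspondence \cite{Weinstein}. Each individual action integral, divided by $\mu^2$, is therefore harmonic. The width $D$ selects the nearest singularity, and this selection turns harmonicity into superharmonicity.

\medskip\noindent\textbf{Proposition 2.} \emph{There is a nonnegative superharmonic function $U(k,\mu)$ on $\R^5$ such that}
\begin{equation}
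U(k,\mu)=\frac{4D(\kappa)}{\pi\mu^2}\quad(\mu>0,\ \kappa\notin\Sigma),\qquad
U\big(a(t_0),0\big)\le\frac1{|\varphi(t_0)|}\quad(t_0\in\R).
\label{U}
\end{equation}

\noindent\emph{Proof.} The continuation of $a$ may have arbitrary singularities, so we first truncate $X$.

\emph{Step 1: truncation.} Choose finite, positive, strictly increasing sequences $h_l^\pm\to h_\pm$. Let $H_l^\pm$ be half-strips of half-width $h_{l+1}^\pm$, with $a$ holomorphic near their closures. Choose increasing open sets $\Omega_l$ that contain the real axis and exhaust $X$, each being the union of $H_l^+$, $H_l^-$ and a relatively compact set. Put
\[
D_l=\min\{D_{\Omega_l},\,h_l^+\omega_+,\,h_l^-\omega_-\}.
\]
Far out in $H_l^\pm$ we have $\omega\to\omega_\pm$ uniformly. By the covering fact, for large $\pm\re\zeta$ the map $\Phi$ extends to any half-width below $h_{l+1}^\pm\omega_\pm$, with values in $H_l^\pm$. We call this the end property. The remaining part of a closed strip is compact, so $D_l>0$ and $D_l$ increases to $D$.

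\emph{Step 2: $D_l$ is lower semicontinuous.} Let $d<D_l(\kappa_0)$, and let $\Phi$ belong to $\kappa_0$. By compactness and the end property, $a\circ\Phi$ stays a positive distance from $\kappa_0$ and $\bar\kappa_0$ on $|\im\zeta|\le d$. Hence $d\zeta_\kappa/d\zeta_{\kappa_0}=\omega_\kappa/\omega_{\kappa_0}\to1$ uniformly there as $\kappa\to\kappa_0$. The covering fact gives $\liminf D_{\Omega_l}(\kappa)\ge d$.

\emph{Step 3: local barriers.} Let $\Sigma_l\subset\Sigma$ be the part of $\Sigma$ that arises from zeros of $\varphi$ in $\overline{\Omega_l}$. Since $a\to a_\pm\in\R$ at the ends, $\Sigma_l$ has only finitely many points above any line $\mu=\delta>0$. For $\kappa_0\notin\Sigma_l$ we construct a function $B$ near $\kappa_0$ with
\begin{equation}
\mathcal LB=0,\qquad B\ge D_l,\qquad B(\kappa_0)=D_l(\kappa_0).
\label{barrier}
\end{equation}
If $D_l(\kappa_0)=h_l^\pm\omega_\pm(\kappa_0)$ for one of the signs, we take $B=h_l^\pm\omega_\pm$.

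Otherwise, put $d=D_l(\kappa_0)$. By the end property and compactness, there is a point $\zeta_1$ with $|\im\zeta_1|=d$ through which $\Phi$ has no continuation into $\Omega_l$. Changing the sign of $\zeta$ if necessary, we assume $\im\zeta_1=d$. Let $\Gamma$ be the image of the vertical segment from the real axis toward $\zeta_1$. It has length $d$ in the metric $|\omega\,dt|$, and $|\omega|$ is bounded below far out in $H_l^\pm$. So $\Gamma$ stays in a compact subset of $\overline{\Omega_l}$. The metric has only isolated zeros, so $\Gamma$ converges to a point $x_1$. This point lies in $\partial\Omega_l$ or in $Z_{\kappa_0}$, since otherwise $\Phi$ would continue through $\zeta_1$.

Suppose first that $x_1\notin Z_{\kappa_0}$. For $\kappa$ near $\kappa_0$, the ratio $\omega_\kappa/\omega_{\kappa_0}$ is close to $1$ on $\Gamma$, so $\im\zeta_\kappa$ still increases along $\Gamma$. By Eq.~(\ref{path}), the function $B=\im\int_\Gamma\omega_\kappa dt$ satisfies Eq.~(\ref{barrier}).

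Now suppose that $x_1\in Z_{\kappa_0}$. Since $\kappa_0\notin\Sigma_l$, the function $a$ is a local coordinate at $x_1$. The turning point is simple and moves smoothly to a point $x(\kappa)$. Let $B$ be the imaginary part of $\int\omega_\kappa dt$ along $\Gamma$, with the endpoint moved to $x(\kappa)$. This integral is half of the integral over a fixed contour that follows $\Gamma$, encircles $x_1$ and returns on the other branch of $\omega$. Hence $\mathcal LB=0$.

To see that $B\ge D_l$, note that $z_\kappa=(\int_{x(\kappa)}^x\omega_\kappa dt)^{2/3}$ is a local coordinate depending continuously on $\kappa$. A short final piece of $\Gamma$ is a ray in the coordinate $z_{\kappa_0}$. Use the same ray in the coordinate $z_\kappa$, and join it to the rest of $\Gamma$ by a short arc. Along the ray, $\im\zeta_\kappa$ increases to $B(\kappa)$. On the rest of the path, $|\im\zeta_\kappa|<B(\kappa)$ by continuity, for $\kappa$ near $\kappa_0$. Equation (\ref{path}) gives the claim.

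\emph{Step 4: conclusion.} Put $U_l=4D_l/(\pi\mu^2)$. Remove from $\R^5$ the axis $\mu=0$ and the three-spheres corresponding to the points of $\Sigma_l$. On the remainder, $U_l$ is lower semicontinuous, and Eq.~(\ref{barrier}) shows that it dominates its means over small spheres. It is therefore superharmonic there.

The removed set is closed and polar. A superharmonic function that is bounded below extends superharmonically across such a set, with values given by lower limits \cite{AG}. We extend $U_l$ in this way.

If $\varphi(t_0)\ne0$, then $a$ is a coordinate near $t_0$. For $k=a(t_0)$ and small $\mu$, the path $a=k+is$, $0\le s\le\mu$, ends at a turning point. Its length is
\[
\int_0^\mu\frac{\sqrt{\mu^2-s^2}}{|\varphi|}\,ds=\frac{\pi\mu^2}{4|\varphi(t_0)|}\big(1+O(\mu)\big).
\]
Equation (\ref{path}) now gives $U_l(a(t_0),0)\le1/|\varphi(t_0)|$. The increasing limit $U=\lim U_l$ is thus not identically infinite. It is therefore superharmonic, and it satisfies Eq.~(\ref{U}). \hfill$\square$

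\subsection{Exact vs instantaneous exponent}

\noindent\emph{Proof of Theorem 2.} A nonnegative superharmonic function on $\R^5$ dominates its average with respect to the harmonic measure of a cylinder around the axis. The function $e^{i\xi k}I_1(\xi\mu)/\mu$ is harmonic and bounded in any such cylinder. Hence the harmonic measure of the cylinder of radius $\mu$, seen from the axis point $k_0$, has the density $P_\mu(k-k_0)$ in $k$. In particular, $P_\mu$ is a probability density. Taking $k_0=a(t_0)$ and using Proposition 2 and Lemma 1,
\[
\frac1{|\varphi(t_0)|}\ge U(k_0,0)\ge\int dk\,P_\mu(k-k_0)\,\frac{S(k+i\mu)}{\pi\mu^2}.
\]
This is Eq.~(\ref{local}). \hfill$\square$

\medskip
For Theorem 1, let $d>0$ be any number with $S\ge4d$ for almost every physical mode, and put $g_d=4d/(\pi\gamma^2)$. It suffices to prove the stated bounds for $g_d$.

For almost every radius $\gamma'>\gamma$, we have $U\ge4d/(\pi\gamma'^2)$ almost everywhere on the wall of the cylinder, and hence everywhere inside it. Letting $\gamma'$ decrease to $\max\{\mu,\gamma\}$ gives
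\begin{equation}
U\ge g_d\quad(\mu\le\gamma),\qquad D(\kappa)\ge d\min\{1,\mu^2/\gamma^2\}\quad(\kappa\notin\Sigma).
\label{descent}
\end{equation}
At a time where $|\varphi|=1$, Eq.~(\ref{U}) already gives $g_d\le1$. It remains to quantify the enhancement.

\subsection{Pulse length and field strength dependence}

\noindent\emph{A bound on $\theta$.} Fix $\kappa_0=k+i\gamma\notin\Sigma$ and $b>0$. By Eq.~(\ref{descent}), the function
\[
w=e^{2i\theta}=\frac{a-\bar\kappa_0}{a-\kappa_0}
\]
is holomorphic and nonzero for $|\im\zeta|<d$. Let $s\le d$ be the largest number such that $|\im\theta|<b$ for $|\im\zeta|<s$.

Suppose that $s<d$. Since $\theta$ has real limits at the ends, and by reflection symmetry, there is a point $\zeta_1$ with $|\im\zeta_1|=s$ at which $w_1=w(\zeta_1)$ has modulus $\varrho=e^{2b}$. This point is a turning point of the mode
\[
\kappa_1=a(\zeta_1)=k+i\gamma\,\frac{w_1+1}{w_1-1},\qquad
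\mu_1=\gamma\,\frac{\varrho^2-1}{|w_1-1|^2}\ge\gamma\tanh b .
\]
Apply Eqs.~(\ref{path}) and (\ref{descent}) for this mode to the vertical segment ending at $\zeta_1$, stopped at its first turning point. This gives
\begin{equation}
d\tanh^2b\le\int Q\,|d\zeta|,\qquad
Q=\Big|\frac{\omega_{\kappa_1}}{\omega_{\kappa_0}}\Big|=\frac{|w_1-w|^{1/2}\,|\bar w_1-w^{-1}|^{1/2}}{|w_1-1|},
\label{Q}
\end{equation}
where the integral runs over the whole segment. If $\kappa_1\in\Sigma$, we move $\zeta_1$ slightly and pass to the limit. On the segment $\varrho^{-1}\le|w|\le\varrho$, so
\begin{equation}
Q\le\frac{\sqrt{2(\varrho^2+1)}}{\varrho-1},\qquad Q\big|_{w=-1}\le\coth b .
\label{Qb}
\end{equation}
For $b=1$ we have $\tanh^2b>0.58$ and $Q<1.66$. Hence $s>d/3$, whether or not $s<d$.

\medskip\noindent\textbf{Lemma 2.} \emph{Put $h=d/(13\gamma)$. Then $a$ is holomorphic for $|\im t|<h$, and $|a(t)-a(\re t)|\le\gamma/2$ there.}

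\medskip\noindent\emph{Proof.} Take $k=a(t_0)$ with $t_0$ real. The condition $\kappa_0\notin\Sigma$ excludes only countably many $t_0$. At $\zeta_0=\zeta(t_0)$ we have $\theta=\pi/2$. The function $\tanh[\pi(\theta-\pi/2)/4]$ has modulus below $1$ on $|\zeta-\zeta_0|<d/3$. For $|\zeta-\zeta_0|\le d/12$, the Schwarz lemma gives
\[
|\theta-\pi/2|\le\frac4\pi\operatorname{artanh}\frac14<\frac13 .
\]
By Eq.~(\ref{dict}), on this disc $|a-a(t_0)|\le\gamma\tan\frac13<\gamma/2$ and $|\gamma\,dt/d\zeta-1|\le\cosh\frac13-1<\frac1{13}$. So $t(\zeta)$ is univalent there, and its image contains the disc $|t-t_0|<h$. These discs cover the strip, and the bound extends to all $\re t$ by continuity. \hfill$\square$

\medskip\noindent\emph{Proof of Eqs.~(\ref{main}) and (\ref{ratio}).} Let $\delta(k)$ be the distance from $k$ to the interval $[a_{\min}-\gamma/2,\,a_{\max}+\gamma/2]$. For $\re z>0$ one has $\re\sqrt{z^2+\mu^2}\ge\re z$. If $\delta(k)>0$, Lemma 2 therefore gives $\re\omega\ge\delta(k)$ throughout $|\im t|<h$. So $\zeta(t)$ is univalent on this strip, and its image covers $|\im\zeta|<h\delta(k)$. Since also $h_\pm\ge h$, we get $D\ge h\delta(k)$.

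The function $W=U/g_d-1$ is thus nonnegative and superharmonic in the cylinder $\mu<\gamma$, and almost everywhere
\begin{equation}
W\ge\frac{\gamma\,\delta(k)}{13\mu^2}-1 .
\label{W}
\end{equation}
It follows that the measure $-\Delta W$ has a part on the axis with line density at least $4\pi^2\gamma\delta(k)/13$. To see this, take a test function $\psi(k)\ge0$ and consider the radial function $\overline W(\mu)=\int W\psi\,dk$ on $\R^4$. Its negative Laplacian is the projection of the measure $-\psi\Delta W$, plus the locally integrable function $\int W\psi''dk$. The point mass of this sum at the origin equals $\lim_{\mu\to0}4\pi^2\mu^2\overline W$, which Eq.~(\ref{W}) bounds from below as claimed.

Let $j_p$ be the positive zeros of $J_1$. Expansion in the radial modes $J_1(j_p\mu/\gamma)/\mu$ gives the Dirichlet Green function of the cylinder between two axis points a distance $|k|$ apart:
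\[
G(k)=\sum_{p\ge1}\frac{j_p\,e^{-j_p|k|/\gamma}}{8\pi^2\gamma^3J_2(j_p)^2}.
\]
All terms are positive, and we keep only the first. By the Riesz decomposition, $W$ dominates the Green potential of its axis measure \cite{AG}. Choose $k_0=a(t_0)$ with $|\varphi(t_0)|=1$. Then
\begin{align}
\frac1{g_d}-1\ge W(k_0,0)&\ge\frac{4\pi^2\gamma}{13}\int dk\,G(k-k_0)\,\delta(k)\nonumber\\
&\ge\frac{e^{-j/2}}{26\,jJ_2(j)^2}\Big(e^{-j(a_{\max}-k_0)/\gamma}+e^{-j(k_0-a_{\min})/\gamma}\Big)
\ge\frac{e^{-j/2}}{13\,jJ_2(j)^2}\,e^{-j/\gamma_*}.
\end{align}
With the tabulated value $J_2(j)=0.40276\ldots$, the last prefactor is $0.01821\ldots>1/55$. This proves Eq.~(\ref{main}). Equation (\ref{ratio}) follows from Eq.~(\ref{nS}), whose prefactor is a power of $E_0$ at fixed $\gamma$. \hfill$\square$

\medskip\noindent\emph{Proof of Eq.~(\ref{large}).} Fix $b$. All error terms below depend only on $b$ and $\gamma_*$. Choose $k$ so close to the midpoint of $[a_{\min},a_{\max}]$ that $|\theta-\pi/2|\le\epsilon:=(1+1/\gamma_*)/\gamma_*$ on the real axis, with $\kappa_0\notin\Sigma$. Put
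\[
\chi=\tanh\frac{\pi(\theta-\pi/2)}{4b},\qquad \epsilon'=\frac{\pi\epsilon}{4b}.
\]
Then $|\chi|<1$ for $|\im\zeta|<s$, and $|\chi|\le\epsilon'$ on the real axis. The three-lines theorem gives
\begin{equation}
|\chi|\le\epsilon'^{\,1-|\im\zeta|/s}.
\label{three}
\end{equation}
As $\gamma_*\to\infty$, therefore, $w\to-1$ uniformly on any fixed initial fraction of the segment in Eq.~(\ref{Q}). Together with Eq.~(\ref{Qb}), this yields $s\ge(\tanh^3b-o(1))\,d$. The same inequality is trivial if $s=d$.

Let $\zeta_*$ correspond to a time where $|\varphi|=1$, and put $\nu=\ln(1/\epsilon')/s$. By Eq.~(\ref{three}), the function $z\mapsto\chi(\zeta_*+z/\nu)/\epsilon'$ is bounded by $e^{|\im z|}$ on a strip whose width tends to infinity. Such functions form a normal family, and every limit is entire with the same bound. Bernstein's inequality bounds the derivative of a limit at $z=0$ by $1$. Hence
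\[
|\theta'(\zeta_*)|\le(1+o(1))\,\epsilon\nu=(1+o(1))\frac{\ln\gamma_*}{\gamma_*s}.
\]
On the other hand, Eq.~(\ref{dict}) gives $|\theta'(\zeta_*)|=(1+o(1))/\gamma^2$. Combining these estimates,
\[
g_d\le\Big(\frac4\pi\coth^3b+o(1)\Big)\frac{\ln\gamma_*}{\gamma_*}.
\]
Since $b$ is arbitrary, Eq.~(\ref{large}) follows. \hfill$\square$

\subsection{Sauter pulse and existence of the limit}

For $a=\tanh t$, the exact solution \cite{NN} gives
\[
S=\pi(\omega_++\omega_--2),\qquad g=g_*=\frac2{1+\sqrt{1+\gamma^2}} .
\]
Here $S/(\pi\mu^2)$ is harmonic off the axis. It tends to $1/(1-k^2)=1/\varphi$ on the segment $|k|<1$, and it has line sources on $|k|>1$, as found in general above. Since $g\to1$ as $\gamma\to0$, the bound $g<1$ cannot be improved by a margin independent of $\gamma_*$. At $\gamma=1$ and $E_0=0.1\Ecr$, the factor $\exp[\pi(1-g)\Ecr/E_0]\approx220$ has the size of the enhancement reported in Ref.~\cite{HAG}.

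For a general profile, Eq.~(\ref{ratio}) is a statement along a sequence of field strengths. Suppose in addition that $-\lambda^{-1}\ln f(\kappa,\lambda)$ converges for almost every mode, as it does for the Sauter pulse. The limit is then $S(\kappa)$. By Egorov's theorem, the convergence is uniform on a set of physical modes of positive measure on which $S$ is as close as we wish to $\pi\gamma^2g_*$ or smaller. Restricting Eq.~(\ref{n}) to this set gives $n\ge m^3\exp[-\pi(g_*+o(1))\Ecr/E_0]$ for \emph{all} sufficiently weak fields. In this case Eq.~(\ref{ratio}) holds with $\liminf$ in place of $\limsup$.

\section{Conclusions}

We have shown that time dependence lowers the pair production exponent of every continuous, integrable electric pulse of fixed direction. The enhancement found numerically in Ref.~\cite{HAG} for one profile therefore extends to all profiles and all Keldysh parameters, and it becomes exponentially large in the weak-field regime proposed there. The minimal gain in the exponent depends only on the range of the vector potential. Since $-\ln(1-f)\ge f$, the same lower bounds hold for the imaginary part of the effective action.

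The mechanism is a mean-value inequality. The instantaneous exponents bound the axis values of a superharmonic function, and the true exponents bound its values from below on the cylinder whose radius is the electron mass. Competition between turning points, and the finite extent of the pulse, can only work in favor of pair production.

The result has exponential accuracy and does not compare $n$ with $n^{\mathrm S}$ at a given finite field strength. Without the convergence assumption of the last subsection, it is proved along a sequence of field strengths only. The constant $1/55$ has not been optimized, and we do not know whether the rate $e^{-j/\gamma_*}$ is optimal. The argument also uses the fixed direction of the field, so rotating fields remain open.

\end{document}
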